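\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\state}[1]{|{#1}\rangle}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Linear limit continuation: Nonlinear locking and exact exponential counts of solitary waves in anisotropic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear limit continuation finds solitary waves of a trapped two-dimensional condensate by a random search in each linear degenerate set. It rests on the numerical observation that a set of degeneracy $g$ produces finitely many waves, and the growth of their number with $g$ was left open. We settle both points rigorously for aspect ratios $q/p$ with large $p$. For every $g$, all but finitely many anisotropic sets produce exactly $(3^g+3^{\lceil g/2\rceil}+3^{\lfloor g/2\rfloor}-3)/4$ distinct real waves, the largest number compatible with nondegeneracy. Within one trap, this formula holds for most sets until $g$ reaches a power of $p$. For almost all sets of a given degeneracy we also classify the complex waves. They are finite in number, nondegenerate, and labelled by the equilibria of explicit XY models. The total number of distinct waves then lies between $5^g/16$ and $9^g/8$.
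\end{abstract}

\maketitle

\section{Introduction}

A repulsive Bose-Einstein condensate in a planar trap supports many stationary arrangements of dark solitons and vortices. They can be collected numerically by deflation \cite{CKF}, or by the linear limit continuation of Wang \cite{Wang}. Wang sorts the degenerate levels of the harmonic oscillator into families of lattice planes $[p,q]$, one family for each rational aspect ratio $\kappa=q/p$. He then applies Newton's method to random mixtures of the $g$ states of a level and continues the resulting waves in the chemical potential.

The method relies on \textit{nonlinear locking}, the statement that only finitely many distinct waves bifurcate from a level. In \cite{Wang} this is supported by computation and by comparing the numbers of equations and unknowns. The search returns $1,2,6,14,33$ waves for $g\le5$ at $\kappa=1$, and $1,4,12$ waves for $g\le 3$ at $\kappa=1/2$. It was recently extended to low levels of $\kappa=1/3$ and $2/3$ \cite{Wang26}. These lists are not proved complete, and the scaling of the count with $g$ is left undetermined.

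Earlier analytical work on the harmonic trap treats low levels or particular symmetric branches \cite{KKC,CG,GHT}. General variational theory guarantees only $g$ pairs of real solutions; see \cite{MP}. Exact counts are known for the Dirichlet Laplacian on rectangular domains, where Mugnai and Pistoia \cite{MP} obtained $(3^g-1)/2$ pairs of real branches. Correia and Figueira \cite{CF} made explicit a hypothesis needed for that count and also treated complex branches. Those computations use the vanishing of most quartic overlaps of sine functions. Hermite functions have no such property beyond parity.

The purpose of this work is to solve the degenerate state problem of \cite{Wang} at arbitrary degeneracy, for lattice planes with large $p$. Theorem 1 gives the exact number of real waves. Theorem 2 proves nonlinear locking for almost all sets, classifies all their waves, and shows that the total grows exponentially in $g$. Both theorems concern the near-linear regime. They do not cover the isotropic trap, or the limit $g\to\infty$ in one fixed trap.

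Section~\ref{setup} reduces the problem to an algebraic system and estimates its coefficients. Section~\ref{results} states and proves the two theorems. Section~\ref{co} lists what remains open.

\section{Theoretical setup}
\label{setup}

\subsection{Continuation from linear degenerate states}

We consider
\begin{equation}
-\tfrac12\nabla^2\psi+\tfrac12(\omega_x^2x^2+\omega_y^2y^2)\psi+|\psi|^2\psi=\mu\psi,
\qquad \omega_y/\omega_x=q/p,
\label{GP}
\end{equation}
with coprime $p>q\ge1$. Solutions lie in the energy space, where $\nabla\psi$, $x\psi$ and $y\psi$ are square integrable. Two waves are \textit{distinct} if they are not related by a global phase, complex conjugation and reflections in the axes.

A linear degenerate set of degeneracy $g$ consists of the Cartesian states $\varphi_j=\state{m_j,n_j}$ with
\begin{equation}
m_j=m_{g-1}+q(g-1-j),\qquad n_j=n_0+pj,\qquad j=0,\dots,g-1,
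\end{equation}
where $0\le m_{g-1}<q$ and $0\le n_0<p$. Each trap therefore has exactly $pq$ sets of each degeneracy. We write $\mu_0$ for the eigenenergy, and put $M_j=2m_j+1$ and $N_j=2n_j+1$. As in \cite{Wang}, $\Omega$ is the number of distinct waves bifurcating from the set and $\Omega_r$ is the number of real ones.

Let $h_n$ be the normalized Hermite functions, and define
\[
W_{jikl}=2\pi\int h_{m_j}h_{m_i}h_{m_k}h_{m_l}\,dx\int h_{n_j}h_{n_i}h_{n_k}h_{n_l}\,dy .
\]
After a rescaling, the equations of degenerate perturbation theory read
\begin{equation}
z_j=\sum_{i,k,l}W_{jikl}\,z_iz_kz_l^*,\qquad z\in\mathbb C^g .
\label{red}
\end{equation}
Their solutions are the critical points of $E(z)=\frac14\sum W_{jikl}z_j^*z_iz_kz_l^*-\frac12\sum|z_j|^2$. A nonzero solution is \textit{nondegenerate} if the kernel of the Hessian of $E$ is the phase direction. When only real waves are counted, we restrict $E$ to $\mathbb R^g$ and require an invertible Hessian.

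The following is the standard Lyapunov-Schmidt reduction; compare \cite{KKC,MP,CF}.

\medskip
\textbf{Lemma 1.} \textit{Suppose that all nonzero solutions of Eq.~\eqref{red} are nondegenerate. Then they are finite in number up to phase. Each generates a branch of solutions of Eq.~\eqref{GP}, unique up to phase, of the form}
\[
\psi=\sqrt{2\pi\epsilon}\,(\omega_x\omega_y)^{-1/4}\Big(\sum_jz_j\varphi_j+O(\epsilon)\Big),\qquad \epsilon=\mu-\mu_0>0 .
\]
\textit{There are no other small nonzero solutions with $\mu$ near $\mu_0$. The same holds within the real-valued functions.}

\textit{Proof.} Write $\psi=\varphi+\chi$, with $\varphi$ in the eigenspace and $\chi$ orthogonal to it. The energy space embeds in $L^4$, so the implicit function theorem gives $\chi=O(\|\varphi\|^3)$ as an analytic function of $(\varphi,\mu)$ that commutes with the symmetries. The remaining equation for $\varphi$ is the gradient of a phase-invariant function. Testing it with $\varphi$ gives $\epsilon\|\varphi\|_2^2=(1+o(1))\|\varphi\|_4^4$. Thus $\epsilon>0$, and the rescaled coefficients $z$ stay in a compact set that excludes $0$. On that set the equation is a smooth $O(\epsilon)$ perturbation of Eq.~\eqref{red}. Compactness and the implicit function theorem, applied transversally to the phase, finish the proof. \eop

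\medskip
We call a quadruple of indices \textit{paired} if it is a permutation of $(i,i,j,j)$, possibly with $i=j$. The paired and unpaired coefficients are estimated separately. From now on $g\ge2$. The letters $c,C$ denote positive constants, which are absolute unless a dependence is indicated.

\subsection{Paired overlaps}

Put $v(a,b)=\sqrt{2\pi}\int h_a^2h_b^2$ and
\[
B_{ij}=W_{iijj}=v(m_i,m_j)\,v(n_i,n_j).
\]
Let $\gamma_k=4^{-k}\binom{2k}{k}$. This sequence is decreasing and convex. For $k\ge1$ it satisfies $\gamma_k^2\le1/(\pi k)$ and $\gamma_k^2=1/(\pi k)+O(k^{-2})$. We use $a^{\underline k}=a(a-1)\cdots(a-k+1)$ and
\[
F(s)=\sum_{k\ge0}\gamma_k^2s^k={}_2F_1(\tfrac12,\tfrac12;1;s).
\]
Closed forms for integrals such as $v$ are classical \cite{Bus}. We derive the two that we need.

\medskip
\textbf{Lemma 2.} \textit{For $a\le b$,}
\begin{equation}
v(a,b)=\sum_{k=0}^a\gamma_k\gamma_{a-k}\gamma_{b-k}
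=\gamma_b\sum_{k=0}^a\gamma_k^2\,\frac{a^{\underline k}}{(b-\frac12)^{\underline k}} .
\label{v}
\end{equation}
\textit{In particular, $v$ is convex in either argument on each side of the diagonal, and it increases toward the diagonal.}

\textit{Proof.} The Fourier transform of $h_a^2$ at frequency $\xi$ is $e^{-\xi^2/4}L_a(\xi^2/2)$. Plancherel's theorem gives
\[
v(a,b)=\pi^{-1/2}\int_0^\infty L_a(s)L_b(s)\,s^{-1/2}e^{-s}ds .
\]
Insert $L_a=\sum_k\gamma_{a-k}L_k^{(-1/2)}$. The $L_k^{(-1/2)}$ are orthogonal for this weight, with squared norms $\sqrt\pi\gamma_k$. This gives the first formula. Summing over all $a\ge0$ and applying Pfaff's transformation, we obtain
\[
\sum_av(a,b)s^a=\frac{\gamma_b}{\sqrt{1-s}}\,{}_2F_1\big(\tfrac12,-b;\tfrac12-b;s\big)
=\frac{\gamma_b}{1-s}\,{}_2F_1\Big(\tfrac12,\tfrac12;\tfrac12-b;\frac{s}{s-1}\Big).
\]
The coefficient of $s^a$ is the second formula. Finally, $\gamma_{b-k}$ is convex and decreasing in $b$, while $a^{\underline k}$ is convex and nondecreasing on the integers $a\ge0$. \eop

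\medskip
We record two consequences. Splitting $v(a,a)=\sum_k\gamma_k^2\gamma_{a-k}$ at $k=a/2$ gives
\begin{equation}
v(a,a)=\gamma_a\big[\pi^{-1}\ln(a+1)+O(1)\big].
\label{diag}
\end{equation}
Now let $a<b$ be two quantum numbers of the set along the same axis. Then $a/(b-\frac12)\le1-1/(2g)$. Since $F(s)\le1-\pi^{-1}\ln(1-s)$,
\begin{equation}
\gamma_b\le v(a,b)\le\gamma_b\,F\Big(\frac{a}{b-\frac12}\Big)\le L\gamma_b,
\qquad L=1+\pi^{-1}\ln(2g).
\label{off}
\end{equation}

\subsection{Unpaired overlaps}

Let $N=2n+1$ and $G_n=N^{1/4}h_n$. We use the classical estimates \cite{AW,Muck}
\begin{align}
|G_n(y)|&\le C\,|1-y^2/N|^{-1/4}\exp\big[-cN(|y|/\sqrt N-1)_+^{3/2}\big],\label{env}\\
G_n(y)&=\sqrt{2/\pi}\,(1-y^2/N)^{-1/4}\Big[\cos S_n(y)+O\big(N^{-1}(1-y^2/N)^{-3/2}\big)\Big].\label{wkb}
\end{align}
The first holds for all $y$. The second holds for $|y|\le\sqrt N-N^{-1/6}$, with $S_n'=\sqrt{N-y^2}$. Together with $|h_n|\le1$, Eq.~\eqref{env} implies $|G_n(y)|\le C(1+|y|)^{1/2}$.

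\medskip
\textbf{Lemma 3.} \textit{Take four quantum numbers of the set along one axis. Let $\nu_1\le\dots\le\nu_4$ be their values of $2n+1$, and let $\mathcal G$ be the product of the four functions $G_n$.}

\textit{(a) If they are not all equal, then $\int|\mathcal G|\le Cg^{1/4}\sqrt{\nu_1}$.}

\textit{(b) If they are unpaired, the axis is $y$, and $n_0\ge\delta p$, then $|\int\mathcal G|\le C_\delta\,g^{3/4}p^{-1/8}\sqrt{\nu_1}$.}

\textit{Proof.} Substitute $y=\sqrt{\nu_1}\zeta$. By parity it suffices to treat $\zeta\ge0$. The range $\zeta\ge2$ contributes $O(e^{-c\nu_1})$ to the $\zeta$ integral. This follows from Eq.~\eqref{env} for the first factor and the bound $C(1+|y|)^{1/2}$ for the others.

We have $\nu_4-\nu_1\ge\nu_4/g$. Hence at every point at least one of the numbers $|1-y^2/\nu_r|$ is $1/(2g)$ or more. For $\zeta\le2$ we get
\begin{equation}
|\mathcal G|\le Cg^{1/4}e^{-c\nu_1(\zeta-1)_+^{3/2}}\sum_{r=1}^4|1-\zeta^2\nu_1/\nu_r|^{-3/4}.
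\label{point}
\end{equation}
The singularities are integrable, which proves (a).

For (b) we need a lower bound on the derivatives of the phases in Eq.~\eqref{wkb}. Put $\tau=\nu_1-y^2$ and $d_r=\nu_{r+1}-\nu_1$. The numbers $0\le d_1\le d_2\le d_3$ are multiples of $2p$. Start from the identity
\[
\prod_{\pm\pm\pm}\big(\sqrt{a_1}\pm\sqrt{a_2}\pm\sqrt{a_3}\pm\sqrt{a_4}\big)
=\Big(\sum_ra_r^2-2\sum_{r<s}a_ra_s\Big)^2-64a_1a_2a_3a_4 .
\]
For $a_r=\nu_r-y^2$, the terms of degree $2$, $3$ and $4$ in $\tau$ cancel. The product equals
\[
\Pi=D^2+8\tau(d_1+d_2-d_3)(d_1-d_2+d_3)(-d_1+d_2+d_3),
\qquad D=\sum_rd_r^2-2\sum_{r<s}d_rd_s .
\]
The coefficient of $\tau$ vanishes only if $d_3=d_1+d_2$, and then $D=-4d_1d_2$. Both vanish only for a paired quadruple. Since $\nu_1\ge\delta p$, either $|\Pi|\ge p^4$ everywhere, or $|\Pi|\ge\delta p^4|\zeta^2-s_0|$ for some real $s_0$.

Set $\sigma=g^2p^{-1/2}$. By (a) we may assume that $\sigma<1/2$ and that $p$ is large in terms of $\delta$. Remove the range $\zeta\ge1-\sigma$ and, in the second case, the set $|\zeta^2-s_0|<\sigma$. The removed part of $[0,1/2]$ has measure $O(\sigma^{1/2})$ and contains no singularity of Eq.~\eqref{point}. The removed part of $[1/2,1+\sigma]$ has measure $O(\sigma)$. Beyond $1+\sigma$ the exponential in Eq.~\eqref{point} is at most $e^{-c\delta p^{1/4}}$. The removed parts therefore contribute at most $C_\delta g^{1/4}\sigma^{1/4}$.

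At most two intervals remain, and there we insert Eq.~\eqref{wkb}. Its error terms contribute at most $C_\delta g^{1/4}/(p\sigma^{3/2})$. The main term is a sum of sixteen integrals $\int A e^{i\Theta}d\zeta$ with $0<A\le Cg^{1/4}\sigma^{-3/4}$. Up to sign, $d\Theta/dy$ is one of the eight factors of $\Pi$. Each of the other seven is at most $C\sqrt{pg}$ in size, so
\[
|d\Theta/d\zeta|\ge c_\delta\,p\,\sigma g^{-7/2}.
\]
The function $A/(d\Theta/d\zeta)$ is algebraic of bounded degree, so it has a bounded number of monotone pieces. One integration by parts bounds each integral by $C_\delta g^{15/4}\sigma^{-7/4}/p=C_\delta g^{1/4}p^{-1/8}$. Since $g^{1/4}\sigma^{1/4}=g^{3/4}p^{-1/8}$, (b) follows. \eop

\section{Results}
\label{results}

\subsection{Real states from anisotropic traps}

Define
\[
R_g=\tfrac14\big(3^g+3^{\lceil g/2\rceil}+3^{\lfloor g/2\rfloor}-3\big).
\]

\textbf{Theorem 1.} \textit{There are thresholds $p_0(g)$ and $C_\delta$ with the following property. Suppose that a linear degenerate set of degeneracy $g$ satisfies either}

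\textit{(i) $p\ge p_0(g)$, or}

\textit{(ii) $n_0\ge\delta p$ and $p\ge C_\delta\,g^{90}$, for some $\delta>0$.}

\noindent\textit{Then Eq.~\eqref{red} has exactly $3^g-1$ nonzero real solutions, all nondegenerate in $\mathbb R^g$, and $\Omega_r=R_g$. No anisotropic set whose real solutions are all nondegenerate has $\Omega_r>R_g$.}

\medskip
Case (i) excludes only finitely many sets of each degeneracy. Case (ii) covers all but a fraction $\delta+1/p$ of the sets, and lets $g$ grow as a power of $p$. The exponent $90$ is not optimized.

Put $z_j=(M_jN_j)^{1/4}u_j$. The real system becomes $u_j=\sum T_{jikl}u_iu_ku_l$, with
\begin{equation}
T_{jikl}=\frac{2\pi}{\sqrt{M_jN_j}}\int G_{m_j}G_{m_i}G_{m_k}G_{m_l}\int G_{n_j}G_{n_i}G_{n_k}G_{n_l}.
\label{T}
\end{equation}
Keeping only the paired terms gives
\begin{equation}
u_j\Big(\sum_iK_{ji}u_i^2-1\Big)=0,\qquad
K_{ii}=B_{ii}\sqrt{M_iN_i},\qquad K_{ji}=3B_{ji}\sqrt{M_iN_i}\quad(j\ne i).
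\label{paired}
\end{equation}
By Eq.~\eqref{diag}, $K_{ii}$ is comparable to $\ln(2M_i)\ln(2N_i)$.

When $g$ is a power of $p$, these logarithms cannot be expected to dominate the row sums of $K$. We use instead the convexity of its columns. Let $(\Delta f)_j=f_{j-1}-2f_j+f_{j+1}$, with the conventions $f_{-1}=f_0$ and $f_g=f_{g-1}$.

\medskip
\textbf{Lemma 4.} \textit{In case (ii), with $\eta=1/(4g^2L)$, we have $(\Delta K)_{ji}\ge\eta K_{ji}$ for all $j\ne i$.}

\textit{Proof.} For large $C_\delta$, Eqs.~\eqref{diag} and \eqref{off} give $v(n_i,n_i)\ge9v(n_j,n_i)$. Lemma 2 gives $v(m_i,m_i)\ge v(m_j,m_i)$. Hence $K_{ii}\ge3K_{ji}$. If $|j-i|=1$, it follows that $(\Delta K)_{ji}\ge K_{ii}-2K_{ji}\ge K_{ji}$.

Let $|j-i|\ge2$, and put $e_j=v(m_j,m_i)$ and $f_j=v(n_j,n_i)$. Then
\[
\Delta(ef)_j=e_j(\Delta f)_j+f_j(\Delta e)_j+\sum_\pm(e_{j\pm1}-e_j)(f_{j\pm1}-f_j).
\]
The last two terms are nonnegative by Lemma 2. It remains to show $(\Delta f)_j\ge\eta f_j$.

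For $j<i$, use the second formula in Eq.~\eqref{v} with $b=n_i<pg$. Every term contributes nonnegatively to $(\Delta f)_j$. For $j>0$ the term $k=2$ contributes at least $9\gamma_b/(32g^2)$. For $j=0$ the term $k=1$ contributes at least $\gamma_b/(4g)$. The claim follows from $f_j\le L\gamma_b$.

For $j>i$, the first formula in Eq.~\eqref{v} writes $f_j$ as a positive combination of terms $\gamma_r$, where $r=n_j-k$ and $p\le r<pg$. We have
\[
\gamma_{r-1}-\gamma_r=\frac{\gamma_r}{2r-1},\qquad
\gamma_{r-1}-2\gamma_r+\gamma_{r+1}=\frac{3\gamma_r}{(2r-1)(2r+2)},
\]
and both quantities decrease with $r$. Summing them gives $\gamma_{r-p}-\gamma_r\ge\gamma_r/(2g)$ and $\gamma_{r-p}-2\gamma_r+\gamma_{r+p}\ge3\gamma_r/(8g^2)$. These cover $j=g-1$ and $j<g-1$, respectively. \eop

\medskip
Lemma 4 says that $K$ becomes an M-matrix after multiplication by the M-matrix $\eta-\Delta$. The way we use this is borrowed from the theory of hidden Minkowski matrices in linear complementarity \cite{PC}.

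\medskip
\textit{Proof of Theorem 1.} By B\'ezout's inequality, the common zero set in $\mathbb C^g$ of $g$ cubic polynomials has at most $3^g$ irreducible components. It therefore suffices to find $3^g$ real solutions with invertible Jacobian, including zero. There can then be no others.

\textit{Case (i).} Put $w_j=\sqrt{K_{jj}}\,u_j$. The system becomes $w_j=w_j^3+\cdots$. By Lemma 3(a), the square of the coefficient of any other monomial $w_iw_kw_l$ is at most
\[
Cg\left[\frac{M_{\min}}{M_j}\frac{\ln2M_j}{\ln2M_i\,\ln2M_k\,\ln2M_l}\right]
\left[\frac{N_{\min}}{N_j}\frac{\ln2N_j}{\ln2N_i\,\ln2N_k\,\ln2N_l}\right],
\]
where the minima are taken over the four indices. Since $(M_{\min}/M_j)\ln2M_j\le C\ln2M_{\min}$, the first bracket is bounded. For the same reason the second is $O(1/\ln p)$, unless $i=k=l=0$. In that case $j\neq0$, and the second bracket is at most $C\min\{(\ln2N_0)^{-2},\,N_0p^{-1}\ln p\}$. This also tends to zero uniformly in $N_0$. Thus for fixed $g$ the system converges to $w_j=w_j^3$ as $p\to\infty$, uniformly over all sets. The $3^g$ simple real solutions of the limit persist.

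\textit{Case (ii): the paired system.} Constants may now depend on $\delta$. Fix $S\subset\{0,\dots,g-1\}$. Let $K^S$ be obtained from $K$ by replacing each column $i\notin S$ with the $i$th unit vector, and put $\Gamma=(\eta-\Delta)K^S$.

By Lemma 4, the off-diagonal entries of $\Gamma$ are nonpositive. Its column sums are $\eta$ times those of $K^S$, so they are positive. Hence $\Gamma$ is strictly diagonally dominant by columns, and its inverse has nonnegative entries. In particular $K^S$ is invertible, and
\[
\xi=(K^S)^{-1}\mathbf1=\eta\,\Gamma^{-1}\mathbf1\ge0 .
\]
The $j$th row of $\Gamma\xi=\eta\mathbf1$ gives $\Gamma_{jj}\xi_j\ge\eta$, and $\Gamma_{jj}\le3K^S_{jj}\le C\ln^2p$. The $j$th row of $K^S\xi=\mathbf1$ gives $\xi_j\le1/K^S_{jj}$. Using also $(K^S)^{-1}=\Gamma^{-1}(\eta-\Delta)$, we obtain, for every vector $b$,
\begin{equation}
\frac{c\,\eta}{\ln^2p}\le\xi_j\le C,\qquad
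\big|\big((K^S)^{-1}b\big)_j\big|\le\frac{5\xi_j}{\eta}\|b\|_\infty .
\label{xi}
\end{equation}

Set $u_j=\pm\sqrt{\xi_j}$ on $S$ and $u_j=0$ elsewhere. This solves Eq.~\eqref{paired}, and varying $S$ and the signs gives $3^g$ solutions. The Jacobian at such a solution is block diagonal. Its entries are $2u_jK_{ji}u_i$ on $S\times S$, and it is diagonal with entries $-\xi_j$ outside $S$. Since $K^S$ is block triangular, Eq.~\eqref{xi} bounds the maximum norm of the inverse Jacobian by
\[
\Lambda=C\eta^{-3/2}\ln p .
\]

\textit{Case (ii): the unpaired terms.} Apply Lemma 3(a) along $x$ and Lemma 3(b) along $y$. Each unpaired coefficient in Eq.~\eqref{T} is at most $Cgp^{-1/8}$. For bounded $\|u\|_\infty$, the unpaired part of the system and its derivative therefore have norm at most $\rho=Cg^4p^{-1/8}$. The second derivative of the paired part has norm at most $Cg\ln^2p$. Because $11/90<1/8$, the quantity
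\[
\Lambda^2\rho\,g\ln^2p\le Cg^{11}p^{-1/8}\ln^7p
\]
is as small as we wish once $C_\delta$ is large.

The Newton map with the Jacobian frozen at a paired solution is then a contraction on the ball of radius $2\Lambda\rho$ about that solution. Its fixed point is a real solution of the full system with invertible Jacobian. By Eq.~\eqref{xi} the radius is much smaller than every $\sqrt{\xi_j}$, so the $3^g$ balls are disjoint.

\textit{Counting distinct waves.} In both cases the solutions are labelled by the words in $\{-,0,+\}^g$, compatibly with the symmetries. Up to an overall sign, each reflection acts either trivially or by $z_j\mapsto(-1)^jz_j$. The latter occurs because $p$ or $q$ is odd. A pair $\pm z$ is fixed by this map exactly when $z$ is supported on indices of one parity. Burnside's lemma and Lemma 1 give
\[
\Omega_r=\frac12\left[\frac{3^g-1}{2}+\frac{3^{\lceil g/2\rceil}-1}{2}+\frac{3^{\lfloor g/2\rfloor}-1}{2}\right]=R_g .
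\]
For any anisotropic set with nondegenerate real solutions, the three fractions are the B\'ezout bounds for the full system and for its two parity subsystems. This proves the last assertion. \eop

\subsection{Complex states and nonlinear locking}

For complex waves, the self-interactions fix the amplitudes at leading order but leave the relative phases free. The phases are selected at the next order by the XY energies
\begin{equation}
H_S(\phi)=\sum_{i<j,\ i,j\in S}J_{ij}\cos(\phi_i-\phi_j),\qquad
J_{ij}=\frac{B_{ij}}{B_{ii}B_{jj}},\qquad \phi_j=2\arg z_j .
\label{XY}
\end{equation}
Angles are always taken modulo a common shift. Define
\[
Z_g=\tfrac1{16}\big(5^g+5^{\lceil g/2\rceil}+5^{\lfloor g/2\rfloor}+4\cdot3^g-7\big).
\]

\textbf{Theorem 2.} \textit{Fix $g$ and let $p\to\infty$, with arbitrary $q<p$ coprime to $p$. All but $o(pq)$ of the $pq$ sets of degeneracy $g$ have the following properties.}

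\textit{(a) Every nonzero solution of Eq.~\eqref{red} is nondegenerate. Hence nonlinear locking holds, and Lemma 1 lists all bifurcating waves.}

\textit{(b) Up to phase, these solutions correspond bijectively to the pairs $(S,\theta)$, where $S\subset\{0,\dots,g-1\}$ is nonempty and $\theta$ is a critical point of $H_S(2\theta)$.}

\textit{(c) The number of distinct waves satisfies}
\[
\frac{5^g}{16}\le Z_g\le\Omega\le\frac{9^g-1}{8}.
\]

The difficulty is that an XY model can have a continuum of equilibria, as four spins with equal couplings do. Generic couplings exclude this. Our $g(g-1)/2$ couplings, however, depend on only two offsets, so genericity has to be proved. The first lemma below is a standard transversality argument; see \cite{BB} for critical point counts in such models. The second adapts the commutator argument of differential Galois theory \cite{Kol}.

\medskip
\textbf{Lemma 5.} \textit{There is a nonzero polynomial $\mathcal D$ in independent variables $(J_{ij})_{i<j}$ such that, whenever $\mathcal D(J)\ne0$, every $H_S$ has only nondegenerate critical points.}

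\textit{Proof.} Fix $S$. Call $\phi$ collinear if all $\phi_i-\phi_j$ lie in $\pi\mathbb Z$. At a noncollinear point, the pairs with $\sin(\phi_i-\phi_j)\ne0$ form a complete multipartite graph with at least two parts, which is connected. The linear map $J\mapsto\nabla H_S(\phi)$ is then onto the vectors with zero sum. By parametric transversality, all noncollinear critical points are nondegenerate for almost every $J$.

There are finitely many collinear points. At each of them the Hessian determinant is a polynomial in $J$, and it is nonzero at $J_{ij}=\cos(\phi_i-\phi_j)$. So the exceptional $J$ form a null set. This set is semialgebraic, and hence lies in the zero set of a nonzero polynomial. Take the product over $S$. \eop

\medskip
\textbf{Lemma 6.} \textit{The analytic functions}
\[
Y_{ij}(t)=\sqrt{(t+i)(t+j)}\;F\Big(-\frac{t+i}{j-i}\Big),\qquad t>0,\quad 0\le i<j<g,
\]
\textit{are algebraically independent over $\mathbb C$.}

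\textit{Proof.} The function $Y_{ij}$ continues analytically along every path that avoids $-i$ and $-j$, where the argument of $F$ equals $0$ and $1$. For each $k$, take a loop from a positive base point that reaches $-k$ through the upper half plane and encircles it once. Let $\mathcal C_{ij}$ be the commutator of the loops about $-i$ and $-j$.

If $\{k,l\}\ne\{i,j\}$, one of these two loops is contractible in $\mathbb C\setminus\{-k,-l\}$. Hence $\mathcal C_{ij}$ leaves $Y_{kl}$ unchanged. It also leaves the square root in $Y_{ij}$ unchanged.

The function $F$ is a multiple of the complete elliptic integral. In a suitable basis, its differential equation has the monodromy matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$ about $0$ and $1$. Their commutator has determinant $1$ and trace $18$, so it has no nonzero periodic vector. The powers of $\mathcal C_{ij}$ thus carry $Y_{ij}$ to infinitely many different germs.

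Suppose there is a nontrivial polynomial relation, and choose one involving the fewest variables. Regard it as a polynomial in one of these, $Y_{ij}$. Continuation along the powers of $\mathcal C_{ij}$ fixes its coefficients and produces infinitely many roots in the integral domain of analytic germs. All coefficients therefore vanish as functions of $t$. This gives a nontrivial relation with fewer variables, a contradiction. \eop

\medskip
\textit{Proof of Theorem 2.} Fix $\delta>0$. Discard the sets with $n_0<\delta p$ or $M_{g-1}<\delta q$, which form a fraction at most $2\delta+1/p$. Constants below depend on $g$ and $\delta$, and error terms are uniform over the remaining sets and over $q$. Put
\[
t=\frac{N_0}{2p}\in[\delta,1],\qquad \lambda=\frac1{\sqrt t\,\ln p\,\ln 2q}.
\]
Then $N_j=2p(t+j)$.

\textit{The couplings.} For $i<j$, dominated convergence in Eq.~\eqref{v} gives $v(n_i,n_j)/\gamma_{n_j}=F\big((t+i)/(t+j)\big)+o(1)$. With Pfaff's transformation and Eq.~\eqref{diag}, we obtain
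\[
v(n_i,n_j)=\frac{1+o(1)}{\sqrt{\pi p(j-i)}}\,F\Big(-\frac{t+i}{j-i}\Big),\qquad
v(n_j,n_j)=\frac{(1+o(1))\ln p}{\pi^{3/2}\sqrt{p(t+j)}} .
\]
By Eqs.~\eqref{diag} and \eqref{off}, $v(m_j,m_j)$ is comparable to $q^{-1/2}\ln2q$, and $v(m_i,m_j)$ is comparable to $q^{-1/2}$. It follows that
\begin{equation}
\hat J_{ij}:=\lambda^{-1}B_{00}J_{ij}=X_{ij}Y_{ij}(t)+o(1).
\label{Jhat}
\end{equation}
Here the array $X$ depends only on $q$ and $m_{g-1}$, and it lies in a fixed compact set of arrays with positive entries.

By Lemma 6, for each such $X$ the analytic function $t\mapsto\mathcal D\big((X_{ij}Y_{ij}(t))\big)$ is not identically zero. Cover its zeros in $[\delta,1]$ by finitely many open intervals of total length less than $\delta$. Outside these intervals it is bounded away from zero, and this remains true for nearby $X$. By compactness, finitely many such coverings serve for all $X$.

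The values of $t$ are spaced by $1/p$. For each $m_{g-1}$ we therefore discard at most $\delta p+O(1)$ further values of $n_0$. For the remaining sets and large $p$, Eq.~\eqref{Jhat} places $\hat J$ in a fixed compact set on which $\mathcal D\neq0$.

\textit{Proof of (a) and (b).} Put $w_j=\sqrt{B_{jj}}\,z_j$ and $\beta_j=B_{00}/B_{jj}$. The $\beta_j$ are bounded above and away from zero, and
\begin{equation}
B_{00}E=\sum_j\beta_j\Big(\frac{|w_j|^4}{4}-\frac{|w_j|^2}{2}\Big)
+\lambda\sum_{i<j}\hat J_{ij}\Big(|w_i|^2|w_j|^2+\tfrac12\,\mathrm{Re}\big(w_i^2w_j^{*2}\big)\Big)+\mathcal R(w).
\label{E}
\end{equation}
The quartic form $\mathcal R$ collects the unpaired terms. By Lemma 3 its coefficients are $O(\lambda p^{-1/8})$.

The critical set of the first sum consists of the origin and the tori
\[
\mathbb T_S=\{|w_j|=1\text{ on }S,\ w_j=0\text{ elsewhere}\}.
\]
Its Hessian is invertible at the origin and in the directions normal to each torus. The identity $w\cdot\nabla E=0$ bounds all critical points of Eq.~\eqref{E}, so they approach this critical set as $p\to\infty$. The only one near the origin is $w=0$.

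Near $\mathbb T_S$, eliminate the normal variables by the implicit function theorem. They are $O(\lambda)$, and substituting them changes the value of Eq.~\eqref{E} by $O(\lambda^2)$. We are left with a shift-invariant function of the angles $\theta_j=\arg w_j$, $j\in S$, namely
\[
\text{const}+\frac\lambda2\Big[\sum_{i<j,\ i,j\in S}\hat J_{ij}\cos2(\theta_i-\theta_j)+o(1)\Big],
\]
with the error small in $C^2$. By Lemma 5 the leading term has only nondegenerate critical points, uniformly on our compact set of couplings. These points persist, remain nondegenerate, and are the only ones. This proves (a) and (b) for the retained sets, and the bijection respects the symmetries. The discarded fraction is at most $3\delta+o(1)$, and $\delta$ was arbitrary.

\textit{Proof of (c).} Let $|S|=k$. Fix one angle and use $\cos\phi_j$ and $\sin\phi_j$ as unknowns. The critical points of $H_S$ are then simple solutions of $2(k-1)$ quadratic equations, so there are at most $4^{k-1}$ of them. Each has $2^{k-1}$ preimages $\theta$. Hence
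\[
\Omega\le\sum_{k=1}^g\binom gk8^{k-1}=\frac{9^g-1}{8}.
\]

Every collinear $\phi$ is critical, whatever the couplings. The corresponding pairs $(S,\theta)$ are the nonzero words in $\{0,\pm1,\pm \mathrm i\}^g$ modulo multiplication by $\mathrm i$. There are $(5^g-1)/4$ of them. The remaining symmetries form a group of order four, generated by conjugation and by $w_j\mapsto(-1)^jw_j$.

Conjugation fixes the $(3^g-1)/2$ classes with a real representative. The second generator fixes the $(5^{\lceil g/2\rceil}+5^{\lfloor g/2\rfloor}-2)/4$ classes supported on one parity. Their product fixes the $(3^g-1)/2$ classes with a representative that is real at even $j$ and imaginary at odd $j$. Burnside's lemma gives exactly $Z_g$ distinct waves of this kind. \eop

\medskip
\textbf{Remark 1.} For the sets in Theorem 2, $g=2$ gives $\Omega=4$, and $g=3$ gives $\Omega=16$ or $18$. Indeed, three positive couplings can be written as $J_{ij}=a_ia_j$ with $a_j>0$. The XY energy is then $\frac12|\sum_ja_je^{\mathrm i\phi_j}|^2$ plus a constant. Its only noncollinear critical points are the two closed triangles with sides $a_j$, when they exist. Their eight preimages form two symmetry classes.

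Table~\ref{tab} compares the formulas with the published numerical counts. Those traps have small $p$, so the theorems are not claimed for them. The counts already agree at $g=2$, and at $g=3$ they lie below the large-$p$ values.

\begin{table}[h]
\caption{The exact real count $R_g$ of Theorem 1 and the lower bound $Z_g$ of Theorem 2. The last two rows give the pairs $(\Omega_r,\Omega)$ found numerically in the cited works.}
\label{tab}
\begin{tabular*}{0.7\textwidth}{@{\extracolsep{\fill}}lccccc}
\hline\hline
$g$ & 2 & 3 & 4 & 5 & 6\\
\hline
$R_g$ & 3 & 9 & 24 & 69 & 195\\
$Z_g$ & 4 & 16 & 62 & 265 & 1174\\
$\kappa=1/2$ \cite{Wang} & $(3,4)$ & $(6,12)$ & -- & -- & --\\
$\kappa=1/3$ \cite{Wang26} & $(3,4)$ & $(7,14)$ & -- & -- & --\\
\hline\hline
\end{tabular*}
\end{table}

\section{Summary and outlook}
\label{co}

For every degeneracy $g$, we have determined the real solitary waves bifurcating from all but finitely many anisotropic linear degenerate sets. For almost all such sets we have also proved nonlinear locking and classified the complex waves. The number of real waves is asymptotic to $3^g/4$, and the total is at least $5^g/16$. Real waves are thus an exponentially small fraction of the total. A random searcher that returns one wave per run needs exponentially many runs to exhaust such a set. The labels in Theorems 1 and 2 give initial guesses for the individual branches instead.

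Several questions remain open. The thresholds in $p$ are far from optimal, and the smallest $p$ at which $R_g$ is attained is not determined here. The exact exponential rate of $\Omega$ depends on the number of noncollinear equilibria of Eq.~\eqref{XY}. We do not know whether nonlinear locking fails for any of the excluded sets. Finally, the continuation of these branches to the Thomas-Fermi regime requires global arguments.

\end{document}
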